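\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sh}{\mathbb{H}}
\newcommand{\Q}{\widehat{Q}_+}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\de}{\overset{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{The complete set of stationary solutions to spatial kinetic-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
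\maketitle

\begin{abstract}
We determine all probability laws on $\R^d$, $d\ge3$, that are stationary for a kinetic-type equation with binary, rotation covariant collisions. They are the laws of strictly (semi)stable L\'evy processes evaluated at an independent random time and shifted by the limit of a vector-valued martingale. We specify exactly which processes and which shifts occur. No tail condition is imposed on the solution, and no moment, density or non-lattice condition on the collisions. This extends a theorem of Mentemeier and Verovkin, and includes the index $\alpha=1$ and the critical case. As an application, we find all equilibria and all self-similar solutions of the Boltzmann equation for elastic or inelastic Maxwellian molecules with cut-off.
\end{abstract}

\section{Introduction}

\subsection{Kinetic-type equations}

Consider a spatially homogeneous gas of Maxwellian molecules with angular cut-off. The Fourier transform $\phi_t$ of its velocity distribution evolves according to
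\begin{equation}\label{eq:evolution}
\partial_t\phi_t+\phi_t=\Q(\phi_t,\phi_t).
\end{equation}
Building on work of Dolera and Regazzini \cite{DR}, Bassetti, Ladelli and Matthes \cite{BLM} wrote the gain operator as
\begin{equation}\label{eq:gain}
\Q(\phi,\phi)(roe_d)=\E\big[\phi(rR_1oO_1e_d)\,\phi(rR_2oO_2e_d)\big],\qquad r\ge0,\ o\in SO(d).
\end{equation}
Here $e_d$ is the last standard basis vector, $R_1,R_2$ are nonnegative random variables and $O_1,O_2$ are random rotations. Other laws of $(R_1,O_1,R_2,O_2)$ give the class of kinetic-type equations. By a \emph{stationary solution} we mean a characteristic function $\phi$ on $\R^d$ with
\begin{equation}\label{eq:stationary}
\phi=\Q(\phi,\phi).
\end{equation}

For $d=3$, and under several restrictions on the collisions, Mentemeier and Verovkin \cite{MV} described the stationary solutions that obey a prescribed tail bound. Our main result, Theorem \ref{thm:main}, removes the tail bound and these restrictions, and gives an explicit one-to-one parametrisation of all stationary solutions.

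\subsection{Setup and assumptions}

Let $d\ge3$. Only the vectors $O_je_d$ enter \eqref{eq:gain}, so general orthogonal matrices $O_j$, as allowed in \cite{MV}, can be replaced by rotations. We make two assumptions throughout. The first says that \eqref{eq:gain} is well defined:
\begin{equation}\label{I}\tag{I}
(R_1uO_1e_d,R_2uO_2e_d)\de(R_1O_1e_d,R_2O_2e_d)\quad\text{if }u\in SO(d),\ ue_d=e_d.
\end{equation}
The second is
\begin{equation}\label{B}\tag{B}
\P(R_1>0)+\P(R_2>0)>1.
\end{equation}
It excludes only degenerate models. If it fails, then either exactly one $R_j$ is positive a.s.\ and \eqref{eq:stationary} is linear, or the Galton--Watson process of positive weights dies out and iteration of \eqref{eq:stationary} gives $\phi\equiv1$.

With the convention $0^0=0$, put
\[
m(s):=\E[R_1^s+R_2^s]\in(0,\infty],\qquad \alpha:=\inf\{s\in(0,2]:m(s)\le1\},
\]
where $\inf\emptyset=\infty$. If $m(s)<\infty$, then $m$ is continuous on $[0,s]$, and $m(0)>1$ by \eqref{B}. Hence, if $\alpha$ is finite, then $\alpha>0$, $m(\alpha)=1$ and $m>1$ on $[0,\alpha)$. We write $m'(\alpha)$ for the left derivative and call $m'(\alpha)=0$ the \emph{critical case}.

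The collisions are called \emph{collinear} if $O_je_d\in\{e_d,-e_d\}$ a.s.\ on $\{R_j>0\}$ for $j=1,2$.

\subsection{Ad hoc statement of the main result}

The full statement uses two martingale limits, which are constructed in Section \ref{sec:branching}. The following special case can be stated now.

\begin{thm}\label{thm:adhoc}
Let $\alpha\in(0,1]$. Suppose that the collisions are not collinear and that there is no $\lambda\in(0,1)$ with $R_1,R_2\in\lambda^{\mathbb Z}\cup\{0\}$ a.s. Then there is a random variable $W\ge0$ with $\P(W>0)>0$ such that the stationary solutions are exactly the functions
\[
\phi(\xi)=\E\big[e^{-cW|\xi|^\alpha}\big],\qquad c\ge0.
\]
\end{thm}

For $1<\alpha\le2$ a shift may appear in addition. For $\alpha=\infty$ all stationary laws are point masses.

\subsection{Related works}

The closest result is \cite[Theorem 3.4]{MV}. Besides $d=3$ and the $O(3)$ version of \eqref{I}, it assumes that
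\begin{enumerate}
\item[(a)] $\alpha\le2$ and $m'(\alpha)<0$;
\item[(b)] $\alpha\ne1$;
\item[(c)] for $\alpha=2$, the group generated by the pairs $(R_j,O_j)$ satisfies a structural condition;
\item[(d)] a random vector $X$ with characteristic function $\phi$ satisfies
\begin{equation}\label{eq:tail}
\P(|X|>x)\le Cx^{-\alpha},\qquad x>0.
\end{equation}
\end{enumerate}
Its conclusion involves two random fields on the orthogonal group, specified only as solutions to linear stochastic equations. Earlier, \cite{BLM} identified the stationary solutions in the normal domain of attraction of an $\alpha$-stable law, under a density condition on the rotations and a moment condition of order larger than $\alpha$.

For collinear collisions, \eqref{eq:stationary} is a smoothing equation with real scalar weights. Such equations were solved, with a random number of weights, by Alsmeyer and Meiners \cite{AM} and by Iksanov and Meiners \cite{IM}. The latter paper treats non-lattice weights, and for $\alpha=1$ and mixed signs it needs a spread-out condition, $m'(1)<0$ and a logarithmic moment. Meiners and Mentemeier \cite{MM} treat similarity matrices as weights, in the non-critical case and with further conditions at $\alpha=1$. In general \eqref{eq:stationary} is not a smoothing equation, because $o$ and $O_j$ do not commute.

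Several of our tools come from this literature. Linearising at the origin and analysing the result with a random walk goes back to Durrett and Liggett \cite{DL}. Comparison with a nonnegative fixed point along first passage lines is used in \cite{BK,ABM,IM}. The truncation in Proposition \ref{prop:Z} follows Kolesko and Meiners \cite{KM}, who prove convergence of the analogous complex martingale under an additional logarithmic moment condition. Lemma \ref{lem:swap} adapts the exchange of two directions behind Bobylev's identity \cite{Bo}. The main additional ingredients are an a priori estimate that is uniform over directions (Lemma \ref{lem:apriori}) and the treatment of the shift at $\alpha=1$ and $\alpha=2$ (Lemmas \ref{lem:centered} and \ref{lem:linear}).

\subsubsection*{Structure of the paper}
Section \ref{sec:branching} contains the material on branching processes, and Section \ref{sec:results} the results. The classification is proved in Section \ref{sec:proofs} and its corollaries in Section \ref{sec:corproofs}. The letter $C$ denotes finite constants that may change from line to line. They may depend on $d$, the collision law and the solution under study.

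\section{Branching processes and martingales}\label{sec:branching}

\subsection{A weighted branching process}

Attach to the vertices $v$ of the binary tree $\bigcup_{n\ge0}\{1,2\}^n$ independent copies $(R_1(v),O_1(v),R_2(v),O_2(v))$ of $(R_1,O_1,R_2,O_2)$, called marks. The root carries the original tuple. Let $|v|$ be the generation of $v$, and write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$. Define
\[
L(\emptyset)=1,\quad U(\emptyset)=\mathrm{Id},\quad L(vj)=L(v)R_j(v),\quad U(vj)=U(v)O_j(v).
\]
For a function $F$ of the marks, $[F]_v$ is the same function of the subtree rooted at $v$. Given $\xi=roe_d$, we put
\[
\xi_v:=rL(v)\,oU(v)e_d.
\]
Thus $|\xi_v|=L(v)|\xi|$, and \eqref{eq:stationary} reads $\phi(\xi)=\E[\phi(\xi_1)\phi(\xi_2)]$.

\begin{lem}\label{lem:frame}
The law of the family $(\xi_v)_v$ depends on $(r,o)$ only through $\xi$.
\end{lem}

\begin{proof}
Given the marks before generation $n$, the pairs $(\xi_{v1},\xi_{v2})$, $|v|=n$, are independent. By \eqref{I}, the conditional law of each pair is a function of $\xi_v$ alone. The claim follows by induction on $n$.
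\end{proof}

\subsection{The associated random walk}

Let $\alpha\le2$. Let $(S_n)$ be the random walk with $S_0=0$ and
$\E g(S_1)=\E\sum_jR_j^\alpha g(-\log R_j)$, where terms with $R_j=0$ are omitted. Induction gives the many-to-one formula: for measurable $g\ge0$,
\begin{equation}\label{eq:mto}
\E\sum_{|v|=n,\,L(v)>0}g\big((-\log L(u))_{u\preceq v}\big)=\E\big[e^{\alpha S_n}g(S_0,\dots,S_n)\big].
\end{equation}

\begin{lem}\label{lem:walk}
\textup{(a)} We have $1<\E e^{\alpha S_1}\le2$, $\E|S_1|<\infty$ and $\E S_1=-m'(\alpha)\ge0$. In particular, $\E[R_j^\alpha\log^+R_j]<\infty$.

\textup{(b)} For all $x\ge0$ and all intervals $J$ of length one,
\[
\sum_{n\ge0}\P\Big(S_n\in J,\ \min_{k\le n}S_k\ge-x\Big)+\sum_{n\ge0}\P\Big(S_n\in J,\ \max_{k\le n}S_k\le x\Big)\le C(1+x).
\]
\end{lem}

\begin{proof}
(a) For $0<s\le\alpha$ we have $\E e^{sS_1}=m(\alpha-s)\in(1,\infty)$, and $m(0)\le2$. The variables $(e^{sS_1}-1)/s$ therefore have finite positive means. They decrease to $S_1$ as $s\downarrow0$, and monotone convergence applies.

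(b) Split the path at the first time it attains its minimum, and reverse time in the second part (duality, \cite[XII.2]{Fe}). The first sum becomes $\int_{[-x,0]}\nu_+(J-y)\,\nu_-(dy)$. Here $\nu_-$ and $\nu_+$ are the renewal measures of the strict descending and weak ascending ladder heights, whose laws may be defective. Neither law is $\delta_0$, since $\P(S_1=0)<1$. Hence both renewal measures are uniformly bounded on intervals of length one, which bounds the first sum. For the second, apply this argument to $(-S_n)$.
\end{proof}

\subsection{Additive martingales}

For $\alpha\le2$, the sums $W_n:=\sum_{|v|=n}L(v)^\alpha$ form a nonnegative martingale with mean one. Its limit vanishes in the critical case. The following known result provides a substitute that works in all cases.

\begin{prop}\label{prop:W}
Let $\alpha\le2$. There is a finite random variable $W\ge0$, measurable with respect to $(L(v))_v$, such that $\P(W>0)>0$,
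\begin{equation}\label{eq:W}
W=R_1^\alpha[W]_1+R_2^\alpha[W]_2\quad\text{a.s.},
\end{equation}
and $s\mapsto s^{-1}\E[1-e^{-sW}]$ is slowly varying at $0$. If $m'(\alpha)<0$, one can take $W=\lim_nW_n$, and then $\E W=1$. If $m'(\alpha)=0$, then $\E W=\infty$.
\end{prop}

\begin{proof}[Source]
See \cite[Proposition 2.1, Theorems 3.1 and 6.2(a), Proposition 6.3]{ABM} and the discussion of the Biggins--Lyons theorem in Section 6 there. The hypotheses hold because there are at most two weights, $1<m(0)<\infty$ and $m>1=m(\alpha)$ on $[0,\alpha)$. The condition $\E[W_1\log^+W_1]<\infty$ follows from Lemma \ref{lem:walk}(a).
\end{proof}

We fix such a $W$, taking $W=\lim_nW_n$ if $m'(\alpha)<0$, and define
\[
f(t):=\E\big[1-e^{-t^\alpha W}\big],\qquad t\ge0.
\]
This function is continuous and increasing, with $f(0)=0$ and $f\le1$. By concavity of $s\mapsto1-e^{-s}$,
\begin{equation}\label{eq:f1}
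f(\rho t)\le\rho^\alpha f(t)\quad(\rho\ge1,\ t>0),\qquad\text{so that}\qquad t^\alpha\le Cf(t)\quad(t\le1).
\end{equation}
Regular variation, monotonicity and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{align}
&f(\rho t)/f(t)\to\rho^\alpha\quad\text{as }t\downarrow0,\text{ locally uniformly in }\rho\in[0,\infty),\label{eq:f2}\\
&f(\rho t)\le C_\beta\,\rho^\beta f(t)\quad\text{for }\rho,t\in(0,1]\text{ and }0<\beta<\alpha.\label{eq:f3}
\end{align}

The second martingale is vector-valued. Put
\[
\Delta:=R_1O_1e_d+R_2O_2e_d-e_d,\qquad Z_n:=\sum_{|v|=n}L(v)U(v)e_d.
\]
The condition $\Delta=0$ a.s.\ means $\xi_1+\xi_2=\xi$, which is conservation of momentum. We write $q(y):=\min(y,y^2)$ for $y\ge0$.

\begin{prop}\label{prop:Z}
If $1<\alpha<2$ and $\E\Delta=0$, then $(Z_n)$ is a martingale that converges a.s.\ and in $L^p$ for every $p\in[1,\alpha)$.
\end{prop}

\begin{proof}
We have $\E|\Delta|^\alpha<\infty$ and $Z_{n+1}-Z_n=\sum_{|v|=n}L(v)U(v)[\Delta]_v$, so $(Z_n)$ is a martingale. Fix $b\ge1$ and let
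\[
D_v:=\1\{L(u)\le b\text{ for all }u\preceq v\}\,L(v)U(v)[\Delta]_v.
\]
Listed generation by generation, the $D_v$ are martingale differences. Split each of them according to whether $|D_v|\le b$, and centre both parts conditionally on the past. Doob's $L^2$ inequality for the small parts and Markov's inequality for the large parts give
\[
\P\Big(\sup_n\Big|\sum_{|v|<n}D_v\Big|>2b\Big)\le C\sum_v\E\,q(|D_v|/b).
\]
By \eqref{eq:mto} and Lemma \ref{lem:walk}(b) with $x=\log b$, the right side is at most
\[
C(1+\log b)\,\E\sum_{k\in\mathbb Z}e^{\alpha k}q(e^{-k}|\Delta|/b)\le C(1+\log b)\,b^{-\alpha}\,\E|\Delta|^\alpha.
\]
Here we used $\sum_ke^{\alpha k}q(e^{-k}y)\le Cy^\alpha$, which follows from $1<\alpha<2$ by summing two geometric series. Moreover,
$\P(\sup_vL(v)>b)\le\P(\sup_nW_n>b^\alpha)\le b^{-\alpha}$. Hence
\[
\P\Big(\sup_n|Z_n-e_d|>2b\Big)\le C(1+\log b)\,b^{-\alpha},
\]
and $\sup_n|Z_n|\in L^p$ for all $p<\alpha$.
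\end{proof}

Define the \emph{set of admissible shifts} by
\begin{equation}\label{eq:H}
\Sh:=\begin{cases}
\R^d&\text{if }1<\alpha<2\text{ and }\E\Delta=0,\\
\R^d&\text{if }\alpha\in\{2,\infty\}\text{ and }\Delta=0\text{ a.s.},\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}
If $\Sh=\R^d$, let $Z:=\lim_nZ_n$. Then $\E Z=e_d$, and $Z=e_d$ if $\Delta=0$ a.s. If $\Sh=\{0\}$, let $Z:=0$. In every case,
\begin{equation}\label{eq:Z}
Z=R_1O_1[Z]_1+R_2O_2[Z]_2\quad\text{a.s.}
\end{equation}
For $\alpha=\infty$ we set $W:=0$. For $w\in\R^d$, choose $o_w\in SO(d)$ with $w=|w|o_we_d$ and put
\[
Z^w:=|w|\,o_wZ.
\]

\begin{lem}\label{lem:swap}
The law of $(W,Z^w)$ does not depend on the choice of $o_w$. For $\xi=roe_d$,
\[
\big(W,\scalar{\xi,Z^w}\big)\de\big(W,r\scalar{w,oZ}\big).
\]
\end{lem}

\begin{proof}
For $r=1$, the pair $(W,oZ)$ is a fixed measurable function of $(\xi_v)_v$. By Lemma \ref{lem:frame}, its law depends only on $oe_d$. This proves the first claim.

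For the second we may assume $r=|w|=1$. There is $p\in SO(d)$ with $p\xi=w$ and $pw=\xi$: for $\xi\ne w$, compose the reflection that exchanges the two vectors with a reflection that fixes both, which exists as $d\ge3$. Then $\scalar{w,oZ}=\scalar{\xi,poZ}$, and $po$ is a valid choice of $o_w$.
\end{proof}

\subsection{Stopping lines}

Let $\alpha\le2$. For $t\in(0,1]$ define
\[
\cI_t:=\{v:L(u)\ge t\text{ for all }u\preceq v\},\qquad
\cL_t:=\{vj:v\in\cI_t,\ j\in\{1,2\},\ vj\notin\cI_t\}.
\]
By \eqref{eq:mto} and Lemma \ref{lem:walk}(b), $\E\#\cI_t\le C(1+|\log t|)t^{-\alpha}<\infty$. So $\cI_t$ is a.s.\ a finite tree, $\#\cL_t=\#\cI_t+1$, and $L(v)<t$ for $v\in\cL_t$.

Let $\cF_t$ be generated by $\cI_t$ and the marks of its vertices. These $\sigma$-fields increase as $t\downarrow0$, and every $L(v)U(v)$ is measurable with respect to their limit. For a finite tree $I$, the event $\{\cI_t=I\}$ depends only on the marks in $I$. Hence, given $\cF_t$, the subtrees rooted in $\cL_t$ are independent copies of the whole tree.

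Statements like the next lemma are usually derived from ratio limit theorems for general branching processes, see \cite{BK,ABM}. For binary branching there is a short direct proof.

\begin{lem}\label{lem:lines}
\textup{(a)} The family $(f(t)\#\cL_t)_{0<t\le1}$ is tight.

\textup{(b)} As $t\downarrow0$, $\ f(t)\sum_{v\in\cL_t}(L(v)/t)^\alpha\to W$ in probability.

\textup{(c)} If $\Sh=\R^d$, then $\sum_{v\in\cL_t}L(v)U(v)e_d\to Z$ in probability as $t\downarrow0$.
\end{lem}

\begin{proof}
Iterating \eqref{eq:W} gives $W=\sum_{v\in\cL_t}L(v)^\alpha[W]_v$, and therefore
\[
\E[e^{-W}\mid\cF_t]=\prod_{v\in\cL_t}\big(1-f(L(v))\big).
\]
The left side tends to $e^{-W}$ a.s.\ along every sequence $t\downarrow0$. Since $f(L(v))\le f(t)\to0$, it follows that, along every such sequence,
\begin{equation}\label{eq:A}
A(t):=\sum_{v\in\cL_t}f(L(v))\to W\quad\text{a.s.}
\end{equation}

(a) Let $t_k=2^{-k}$. Every vertex of $\cI_{t_{k+1}}\setminus\cI_{t_k}$ has the form $uv$ with $u\in\cL_{t_k}$, $L(u)\ge t_{k+1}$ and $v\in[\cI_{1/2}]_u$. There are at most $A(t_k)/f(t_{k+1})$ such $u$. Thus
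\[
\E\big[\#\cI_{t_{k+1}}-\#\cI_{t_k}\mid\cF_{t_k}\big]\le\frac{A(t_k)}{f(t_{k+1})}\,\E\#\cI_{1/2}.
\]
The event $E_b:=\{\sup_kA(t_k)\le b\}$ is contained in $\{A(t_k)\le b\}\in\cF_{t_k}$ for each $k$. Summing over $k$ and using \eqref{eq:f3}, we obtain
\[
f(t_n)\,\E[\#\cL_{t_n};E_b]\le C+Cb\sum_{k=1}^n\frac{f(t_n)}{f(t_k)}\le C(1+b).
\]
By \eqref{eq:A}, $\P(E_b)\to1$ as $b\to\infty$. This proves tightness along $(t_n)$. Monotonicity and \eqref{eq:f1} extend it to all $t$.

(b) The sum in question differs from $A(t)$ by at most
\[
f(t)\#\cL_t\cdot\sup_{0\le\rho\le1}|\rho^\alpha-f(\rho t)/f(t)|.
\]
This tends to $0$ in probability by (a) and \eqref{eq:f2}.

(c) By \eqref{eq:Z} and $\E Z=e_d$, the sum equals $\E[Z\mid\cF_t]$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Stationary solutions}

We call $K:\R^d\to\mathbb C$ a \emph{L\'evy--Khintchine exponent} if there is a L\'evy process $(\Lambda_s)_{s\ge0}$ in $\R^d$ with $\E e^{i\scalar{\xi,\Lambda_s}}=e^{-sK(\xi)}$ for all $s$ and $\xi$. Put
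\[
\zeta_j:=\scalar{O_je_d,e_d},\qquad
T_j:=\begin{cases}\zeta_jR_j&\text{for collinear collisions,}\\R_j&\text{otherwise.}\end{cases}
\]
Let $\G$ be the smallest closed multiplicative subgroup of $\R\setminus\{0\}$ with $T_1,T_2\in\G\cup\{0\}$ a.s. For $\alpha\le2$, let $\cK$ be the set of L\'evy--Khintchine exponents $K$ such that
\begin{enumerate}
\item[(K1)] $K(s\xi)=|s|^\alpha K(\xi)$ for all $s\in\G$ and $\xi\in\R^d$;
\item[(K2)] $K$ is radial, if the collisions are not collinear.
\end{enumerate}
In this case $m(0)>m(\alpha)$ implies $\G\not\subset\{-1,1\}$, and we fix some $\lambda\in\G\cap(0,1)$. For $\alpha=\infty$, let $\cK:=\{0\}$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and assume \eqref{I} and \eqref{B}. The formula
\begin{equation}\label{eq:main}
\phi(\xi)=\E\Big[\exp\big\{-WK(\xi)+i\scalar{\xi,Z^w}\big\}\Big],\qquad\xi\in\R^d,
\end{equation}
defines a bijection $(K,w)\mapsto\phi$ from $\cK\times\Sh$ onto the set of all characteristic functions that solve \eqref{eq:stationary}.

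Thus the stationary laws are exactly the laws of $\Lambda_W+Z^w$, where $w\in\Sh$ and $\Lambda$ is a L\'evy process with exponent in $\cK$, independent of $(W,Z)$.
\end{thm}

By Lemma \ref{lem:swap}, the representation in \cite[Theorem 3.4]{MV} follows from \eqref{eq:main}, and its ingredients can now be named. The random shift there can be taken as $Y(o)=\scalar{w,oZ}$. For $\alpha=2$ the random variance is $V(o)=2WK(oe_3)$. For $\alpha<2$ the invariant function is $K(roe_3)$, where $K$ is the exponent of an infinitely divisible law on $\R^3$. In \cite{MV}, infinite divisibility was obtained along each fixed direction of $\R^3$.

\begin{rem}\label{rem:K}
As $r\to\infty$, $r^{-2}K(r\xi)$ tends to the Gaussian part of $K$. So for $\alpha=2$, (K1) holds exactly for the nonnegative quadratic forms. Further, a radial exponent is real, because $K(-\xi)=\overline{K(\xi)}$. For non-collinear collisions we conclude that
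\[
\cK=\{c|\cdot|^\alpha:c\ge0\}\qquad\text{if }\G=(0,\infty)\text{ or }\alpha=2.
\]
This gives Theorem \ref{thm:adhoc}. In the remaining non-collinear case, $\G$ is discrete and $\cK$ consists of the rotation invariant $\alpha$-semistable exponents with the corresponding span.
\end{rem}

The next result shows that the tail bound \eqref{eq:tail} is automatic outside the critical case, but would exclude solutions in the critical case.

\begin{cor}\label{cor:tails}
If $\alpha\le2$ and $m'(\alpha)<0$, then every stationary solution satisfies \eqref{eq:tail}. If $\alpha<2$ and $m'(\alpha)=0$, then no solution \eqref{eq:main} with $\Re K\not\equiv0$ satisfies \eqref{eq:tail}.
\end{cor}

\begin{rem}
The critical case occurs for every $\alpha\in(0,2]$: suitable lognormal weights have $m(s)=2^{(1-s/\alpha)^2}$. A non-constant shift $Z$ occurs for every $\alpha\in(1,2)$. To see this, take $R_1=R_2=2^{-1/\alpha}$, and let $O_1e_d,O_2e_d$ be independent and uniform among the unit vectors with last coordinate $2^{1/\alpha-1}$. Then $\E\Delta=0$ and $\Delta\ne0$ a.s.
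\end{rem}

\subsection{Maxwellian molecules and self-similar solutions}

For Maxwellian molecules with cut-off and inelasticity $\delta\in[0,\frac12)$, the operator \eqref{eq:gain} is given by
\begin{equation}\label{eq:maxwell}
\xi_1=\tfrac{1-\delta}{2}(\xi-|\xi|\mathbf n),\qquad\xi_2=\xi-\xi_1,
\end{equation}
see \cite[Section 3]{BLM}. The random unit vector $\mathbf n$ has a density on the sphere that is a fixed function of the angle to $\xi$. A characteristic function $\Phi$ is a \emph{self-similar profile with rate} $\gamma$ if $\phi_t(\xi)=\Phi(e^{\gamma t}\xi)$ solves \eqref{eq:evolution} for all $t>0$ and all $\xi$. Such solutions have been studied for radial data, or data with prescribed behaviour at $\xi=0$; see \cite{BCG,CK,BL}. The following corollary needs neither restriction.

\begin{cor}\label{cor:maxwell}
Consider the collisions \eqref{eq:maxwell}.

\textup{(a)} We have $\alpha\in(1,2]$, and the stationary solutions are exactly the functions
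\[
\phi(\xi)=e^{i\scalar{w,\xi}}\,\E\big[e^{-cW|\xi|^\alpha}\big],\qquad w\in\R^d,\ c\ge0.
\]

\textup{(b)} Let $\gamma\ne0$. If $m(s)>1+\gamma s$ for all $s\in(0,2]$, then $\Phi\equiv1$ is the only self-similar profile with rate $\gamma$. Otherwise let $\alpha_\gamma$ be the smallest positive root of $m(s)=1+\gamma s$. Then the profiles are exactly the functions
\[
\Phi(\xi)=\E\big[\exp\{-cW^{(\gamma)}|\xi|^{\alpha_\gamma}\}\big],\qquad c\ge0.
\]
Here $W^{(\gamma)}$ is given by Proposition \ref{prop:W} for the weights $e^{-\gamma\tau}R_1,e^{-\gamma\tau}R_2$, where $\tau$ is an independent standard exponential variable.
\end{cor}

In particular, the inelastic equilibria constructed in \cite{BLM}, their translates and the point masses are all the equilibria, and every profile with $\gamma\neq0$ is radial.

\section{Proofs for the stationary case}\label{sec:proofs}

In Sections \ref{sec:tail}--\ref{sec:exponent}, $\phi$ is a stationary solution and $X$ is a random vector with characteristic function $\phi$. We first bound the tail of $X$ in terms of $f$. We then remove the shift and obtain $K$ as a scaling limit at the origin. The theorem follows in Section \ref{sec:final} by evaluating the equation on the lines $\cL_t$.

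\subsection{Multiplicative martingales and a tail bound}\label{sec:tail}

Let $\cL$ be a generation of the tree or, if $\alpha\le2$, one of the lines $\cL_t$. Then
\begin{equation}\label{eq:iterate}
\phi(\xi)=\E\prod_{v\in\cL}\phi(\xi_v).
\end{equation}
For generations, this is the iterate of \eqref{eq:stationary}. For $\cL_t$, take the products over $\{v\in\cL_t:|v|\le n\}\cup\{v\in\cI_t:|v|=n\}$. By \eqref{eq:stationary} they form a bounded martingale in $n$, and for large $n$ they equal the product over $\cL_t$.

Let $X'$ be an independent copy of $X$, let $\tilde\mu$ be the law of $X-X'$, and put
\[
h(t):=\E\big[1\wedge t^2|X|^2\big],\qquad\tilde h(t):=\int\big(1\wedge t^2|x|^2\big)\,\tilde\mu(dx).
\]
Both functions are nondecreasing and tend to $0$ as $t\downarrow0$. Moreover,
\begin{equation}\label{eq:h}
(1\wedge\rho^2)\,\tilde h(t)\le\tilde h(\rho t)\le(1\vee\rho^2)\,\tilde h(t),\qquad\rho,t\ge0.
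\end{equation}
The rotations do not appear in the next estimate.

\begin{lem}\label{lem:apriori}
There is a constant $C$, depending only on $d$, such that for all $r>0$ and all $\cL$ as above,
\[
\E\Big[1\wedge\sum_{v\in\cL}\tilde h(rL(v))\Big]\le C\,\tilde h(r).
\]
\end{lem}

\begin{proof}
The function $g(\xi):=1-|\phi(\xi)|^2=\int(1-\cos\scalar{\xi,x})\,\tilde\mu(dx)$ is even. It satisfies $g(\xi)\le2\tilde h(|\xi|)$ and $g(\xi+\eta)\le2g(\xi)+2g(\eta)$. For $o\in SO(d)$ and $s\ge0$ put
\[
G_o(s):=\sum_{v\in\cL}g\big(sL(v)oU(v)e_d\big),\qquad\Gamma_o(s):=1\wedge G_o(s).
\]
By \eqref{eq:iterate}, $|\phi(soe_d)|\le\E e^{-G_o(s)/2}$. Since $1\wedge y\le3(1-e^{-y/2})$ for $y\ge0$,
\[
\E\Gamma_o(s)\le3(1-|\phi(soe_d)|)\le3g(soe_d)\le6\tilde h(s).
\]
For $s,y\in[0,r]$ we have $\Gamma_o(s)\le2\Gamma_o(s+y)+2\Gamma_o(y)$. Averaging over $y$ gives $\sup_{s\le r}\Gamma_o(s)\le\frac4r\int_0^{2r}\Gamma_o(y)\,dy$. By \eqref{eq:h}, therefore,
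\begin{equation}\label{eq:oneframe}
\E\Big[1\wedge\frac1r\int_0^rG_o(s)\,ds\Big]\le48\,\tilde h(2r)\le192\,\tilde h(r).
\end{equation}
There is an absolute constant $c>0$ with $1-\frac{\sin y}{y}\ge c(1\wedge y^2)$. Hence
\begin{equation}\label{eq:lower}
\frac1r\int_0^rG_o(s)\,ds\ge c\sum_{v\in\cL}\int\Big(1\wedge r^2L(v)^2\scalar{oU(v)e_d,x}^2\Big)\tilde\mu(dx).
\end{equation}
Choose a finite $\frac12$-net $o_1,\dots,o_N$ of $SO(d)$ in operator norm. For every unit vector $\sigma$ and every $x$, there is $k$ with $\scalar{o_k\sigma,x}\ge|x|/2$. So the right sides of \eqref{eq:lower} for $o=o_1,\dots,o_N$ add up to at least $\frac c4\sum_{v\in\cL}\tilde h(rL(v))$. The claim follows from \eqref{eq:oneframe} and the subadditivity of $y\mapsto1\wedge y$.
\end{proof}

\begin{prop}\label{prop:noalpha}
If $\alpha=\infty$, then $X$ is a.s.\ equal to a constant $w\in\Sh$.
\end{prop}

\begin{proof}
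Suppose that $X$ is not constant, so that $\tilde h>0$ on $(0,\infty)$. In Lemma \ref{lem:apriori}, use \eqref{eq:h}, divide by $\tilde h(r)$ and let $r\downarrow0$. This gives
\begin{equation}\label{eq:bounded}
\sup_n\E\sum_{|v|=n}\big(1\wedge L(v)^2\big)<\infty.
\end{equation}
The continuous functions $m_M(s):=\E\sum_jR_j^s\1\{1/M\le R_j\le M\}$ increase to $m$ as $M\to\infty$, and $m>1$ on $[0,2]$. By compactness, $m_M>1$ on $[0,2]$ for some $M$. Let $\theta$ minimise $m_M$ on $[0,2]$, and let $(B_n)$ be the random walk started at $0$ with step law
\[
m_M(\theta)^{-1}\,\E\sum_jR_j^\theta\,\1\{1/M\le R_j\le M\}\,\delta_{\log R_j}.
\]
Its steps are bounded, with mean $a=m_M'(\theta)/m_M(\theta)$. By minimality, $a>0$ forces $\theta=0$, and $a<0$ forces $\theta=2$. So $\chi(y):=\theta y^++(2-\theta)y^-$ vanishes at $a$, and $\E\chi(B_n)=o(n)$ by the law of large numbers. The many-to-one formula for $(B_n)$ and Jensen's inequality give
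\[
\E\sum_{|v|=n}\big(1\wedge L(v)^2\big)\ge m_M(\theta)^n\,\E e^{-\chi(B_n)}\ge m_M(\theta)^ne^{-o(n)}\to\infty.
\]
This contradicts \eqref{eq:bounded}. Hence $X=w$ a.s.\ for some $w$.

Now \eqref{eq:stationary} says that $\E e^{ir\scalar{w,o\Delta}}=1$ for all $r\ge0$ and all $o$. So $\scalar{o^\top w,\Delta}=0$ a.s.\ for each $o$. If $w\ne0$, this implies $\Delta=0$ a.s.
\end{proof}

From here to the end of Section \ref{sec:exponent} we assume $\alpha\le2$.

\begin{prop}\label{prop:tail}
For all $t>0$ we have $\P(t|X|>1)\le h(t)\le Cf(t)$.
\end{prop}

\begin{proof}
We first show that $\tilde h\le Cf$. Otherwise $\tilde h(t_n)/f(t_n)\to\infty$ along a sequence $(t_n)$, which must tend to $0$. By H\"older's inequality,
\[
f(t)\sum_{v\in\cL_t}(L(v)/t)^\alpha\le\Big(f(t)\sum_{v\in\cL_t}(L(v)/t)^2\Big)^{\alpha/2}\big(f(t)\#\cL_t\big)^{1-\alpha/2}.
\]
Lemma \ref{lem:lines}(a) and (b) show that $f(t)\sum_{v\in\cL_t}(L(v)/t)^2$ is bounded away from $0$ in probability on $\{W>0\}$ as $t\downarrow0$. For fixed $r\in(0,1]$, \eqref{eq:h} then yields
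\[
\sum_{v\in\cL_{t_n}}\tilde h(rL(v))\ge r^2\,\frac{\tilde h(t_n)}{f(t_n)}\,f(t_n)\sum_{v\in\cL_{t_n}}(L(v)/t_n)^2\to\infty
\]
in probability on $\{W>0\}$. By Lemma \ref{lem:apriori}, $\P(W>0)\le C\tilde h(r)$. This is false for small $r$.

Now choose $a$ with $\P(|X'|\le a)\ge\frac12$. On this event, $|X|^2\le2|X-X'|^2+2a^2$. So $h(t)\le4\tilde h(t)+2a^2t^2$, which is at most $Cf(t)$ for $t\le1$ by \eqref{eq:f1}. For $t>1$ the bound is trivial.
\end{proof}

\subsection{Determining the shift}

We will use the elementary relations
\begin{equation}\label{eq:q}
|e^{iy}-1-iy|\le2q(|y|),\qquad q(y)=(1\wedge y^2)+(y-1)^+\quad(y\ge0),
\end{equation}
and the following form of the stationary equation:
\begin{equation}\label{eq:telescope}
1-\phi(t\xi)=\E\big[(1-\phi(t\xi_1))+\phi(t\xi_1)(1-\phi(t\xi_2))\big].
\end{equation}
If $\alpha>1$, then Proposition \ref{prop:tail} and \eqref{eq:f3} with $1<\beta<\alpha$ give, for $t\le1$,
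\begin{equation}\label{eq:mean}
\E q(t|X|)=h(t)+\int_1^\infty\P(t|X|>y)\,dy\le Cf(t)\Big(1+\int_1^\infty y^{-\beta}dy\Big).
\end{equation}
In particular, $X$ is integrable in this case. We define
\[
w:=\begin{cases}\E X&\text{if }\alpha>1,\\0&\text{if }\alpha\le1,\end{cases}
\qquad\psi(\xi):=e^{-i\scalar{w,\xi}}\phi(\xi).
\]

\begin{lem}\label{lem:centered}
For all $\xi\in\R^d$ we have $|1-\psi(\xi)|\le Cf(|\xi|)$.
\end{lem}

\begin{proof}
It suffices to consider $0<|\xi|\le1$. Step 1 treats $\alpha\ne1$. For $\alpha=1$, Step 2 reduces the claim to a bound on the truncated mean. Step 3 shows that this bound can fail only if the collisions preserve directions, and Step 4 excludes that case too.

\textbf{Step 1}: Let $t=|\xi|$. If $\alpha<1$, then Proposition \ref{prop:tail} and \eqref{eq:f1} give
\[
|1-\phi(\xi)|\le2\E[1\wedge t|X|]=2\int_0^1\P(t|X|>y)\,dy\le Cf(t)\int_0^1y^{-\alpha}dy.
\]
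If $\alpha>1$, then \eqref{eq:q}, \eqref{eq:mean} and \eqref{eq:f1} give
\[
|1-\psi(\xi)|=|e^{i\scalar{w,\xi}}-\phi(\xi)|\le|w|^2t^2+2\E q(t|X|)\le Cf(t).
\]

\textbf{Step 2}: Let $\alpha=1$ and $b(t):=\E[X;\,t|X|\le1]$ for $0<t\le1$. For $\eta\in\R^d$ and $\rho:=1\vee|\eta|$, relation \eqref{eq:q}, Proposition \ref{prop:tail} and \eqref{eq:f1} yield
\begin{align}
\big|1-\phi(t\eta)+it\scalar{b(t),\eta}\big|
&\le2\P(t|X|>1)+2h(\rho t)+2\int_1^\rho\P(\rho t|X|>y)\,dy\notag\\
&\le Cf(t)\,\rho(1+\log\rho).\label{eq:expansion}
\end{align}
It remains to prove $t|b(t)|\le Cf(t)$. Suppose instead that $a_n:=t_n|b(t_n)|$ satisfies $a_n/f(t_n)\to\infty$. Since $a_n\le1$, we have $t_n\to0$. We may assume that $\sigma_n:=b(t_n)/|b(t_n)|$ converges to a unit vector $\sigma$.

\textbf{Step 3}: By \eqref{eq:expansion}, the functions $(1-\phi(t_n\eta))/a_n$ converge to $-i\scalar{\sigma,\eta}$ and are bounded by $C\rho(1+\log\rho)$. Divide \eqref{eq:telescope}, with $t=t_n$ and $\xi=\sigma$, by $a_n$. Lemma \ref{lem:walk}(a) justifies dominated convergence, and we obtain
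\[
1=\E[R_1\zeta_1+R_2\zeta_2].
\]
As $\E[R_1+R_2]=1$, this forces $O_je_d=e_d$ a.s.\ on $\{R_j>0\}$. Consequently $\xi_v=L(v)\xi$ for all $v$ and $\xi$.

\textbf{Step 4}: Jensen's inequality gives $a_n^2\le h(t_n)\le Cf(t_n)$. Together with \eqref{eq:expansion}, this shows
\[
\big|\phi(\eta)-e^{i\scalar{b(t_n),\eta}}\big|\le Cf(t_n)\qquad\text{for }|\eta|\le t_n.
\]
Fix $r\in(0,1)$. For large $n$ we have $t_n\le r$ and, by \eqref{eq:f2}, $f(t_n)\le2rf(t_n/r)$. Apply \eqref{eq:iterate} on the line $\cL_{t_n/r}$ with $\xi=s\sigma_n$ and $0\le s\le r$. All arguments $\xi_v$ have length at most $t_n$. With $V_n:=|b(t_n)|\sum_{v\in\cL_{t_n/r}}L(v)$, we get
\begin{equation}\label{eq:oscillate}
\big|\phi(s\sigma_n)-\E e^{isV_n}\big|\le\varepsilon(r):=\sup_{0<t\le1}\E\big[2\wedge Crf(t)\#\cL_t\big],
\end{equation}
where $C$ does not depend on $r$. By Lemma \ref{lem:lines}(a), $\varepsilon(r)\to0$ as $r\downarrow0$.

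Since $rf(t_n/r)\le f(t_n)$ by \eqref{eq:f1}, Lemma \ref{lem:lines}(b) shows that
\[
V_n\ge\frac{a_n}{f(t_n)}\,f(t_n/r)\sum_{v\in\cL_{t_n/r}}\frac{L(v)}{t_n/r}\to\infty
\]
in probability on $\{W>0\}$. Take real parts in \eqref{eq:oscillate}, average over $s\in[0,r]$ and let $n\to\infty$. The average of $\cos(sV_n)$ is $\sin(rV_n)/(rV_n)$, so
\[
\inf_{|\xi|\le r}\Re\phi(\xi)\le\P(W=0)+\varepsilon(r).
\]
Letting $r\downarrow0$ gives $\P(W=0)=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:linear}
We have $w\in\Sh$, and
\begin{equation}\label{eq:linear}
1-\psi(\xi)=\E\sum_{j=1}^2(1-\psi(\xi_j))+o(|\xi|^\alpha)\qquad\text{as }\xi\to0.
\end{equation}
\end{lem}

\begin{proof}
Step 1 proves \eqref{eq:linear} up to one term that comes from the shift. Steps 2 and 3 remove this term.

\textbf{Step 1}: For $\xi=roe_d$, put $y:=\scalar{w,\xi_1+\xi_2-\xi}=r\scalar{w,o\Delta}$. Then \eqref{eq:stationary} becomes $\psi(\xi)=\E[z_0z_1z_2]$, with $z_0=e^{iy}$, $z_1=\psi(\xi_1)$ and $z_2=\psi(\xi_2)$. Complex numbers of modulus at most one satisfy
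\[
\Big|1-z_0z_1z_2-\sum_{j=0}^2(1-z_j)\Big|\le\sum_{j<k}|1-z_j|\,|1-z_k|.
\]
Let $\bar R:=1+R_1+R_2\ge|\Delta|$. By Lemma \ref{lem:centered},
\begin{equation}\label{eq:linear0}
1-\psi(\xi)=\E\sum_{j=1}^2(1-\psi(\xi_j))+\E[1-e^{iy}]+\mathcal E(\xi),
\end{equation}
where
\[
|\mathcal E(\xi)|\le Cr^\alpha\,\E\big[\bar R^\alpha\kappa(r\bar R)\big],\qquad
\kappa(s):=s^{-\alpha}f(s)\big(f(s)+(1\wedge|w|s)\big).
\]
By \eqref{eq:f3} with $\beta$ close to $\alpha$, the function $\kappa$ is bounded and $\kappa(0+)=0$. Also $\E\bar R^\alpha<\infty$. Thus $\mathcal E(\xi)/|\xi|^\alpha$ is bounded and tends to $0$ as $\xi\to0$. This proves the lemma if $w=0$.

\textbf{Step 2}: Let $w\ne0$, so that $\alpha>1$. Divide \eqref{eq:telescope} by $t$ and let $t\downarrow0$. Dominated convergence applies because $\E|X|$ and $m(1)$ are finite. We obtain $\scalar{w,o\,\E\Delta}=0$ for all $o$, that is, $\E\Delta=0$.

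If $\alpha<2$, this says $w\in\Sh$. Moreover, $q(s)/s^\alpha$ is then bounded and tends to $0$ as $s\downarrow0$. Hence
$|\E[1-e^{iy}]|\le2\E q(r|w||\Delta|)=o(r^\alpha)$, and \eqref{eq:linear} follows.

\textbf{Step 3}: Let $w\ne0$ and $\alpha=2$. We show that $\Delta=0$ a.s., which implies both claims. Let $N$ be an independent standard Gaussian vector, written as $N=|N|oe_d$ with $o$ Haar distributed and independent of $|N|$. Put
\[
H(t):=\E[1-\Re\psi(tN)]=\E\big[1-e^{-t^2|X-w|^2/2}\big].
\]
Insert $\xi=tN$ in \eqref{eq:linear0}, take real parts and average. Given the marks, $\xi_j$ has the law of $tR_jN$. By dominated convergence,
\[
H(t)=\E[H(tR_1)+H(tR_2)]+\vartheta t^2+o(t^2),\qquad\vartheta:=\tfrac12|w|^2\,\E|\Delta|^2.
\]
So $J(x):=e^{2x}H(e^{-x})$ satisfies $J(x)-\E J(x+S_1)\to\vartheta$ as $x\to\infty$.

The function $J$ is nondecreasing and $0\le J(x)\le e^{2x}$. Monotonicity gives $\int_x^{x+s}J(z)\,dz\ge sJ(x)$ for $s$ of either sign. By Lemma \ref{lem:walk}(a), for $x>0$,
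\begin{align*}
\int_0^x\big(J(z)-\E J(z+S_1)\big)\,dz&=\E\int_0^{S_1}J(z)\,dz-\E\int_x^{x+S_1}J(z)\,dz\\
&\le\tfrac12\E e^{2S_1}-J(x)\,\E S_1\le1.
\end{align*}
Dividing by $x$ and letting $x\to\infty$ gives $\vartheta=0$.
\end{proof}

\subsection{Determining the L\'evy--Khintchine exponent}\label{sec:exponent}

We use two classical results. The first is the Choquet--Deny theorem \cite{CD}. Let $\varrho$ be a probability measure on the multiplicative group $\R\setminus\{0\}$. If $k$ is bounded and continuous with $k(s)=\int k(sx)\,\varrho(dx)$ for all $s$, then $k$ is invariant under the closed group generated by the support of $\varrho$.

The second is the Funk--Hecke formula \cite{Mu}. Let $Y$ be a spherical harmonic of degree $\ell$ on $S^{d-1}$. Its average over the latitude $\{\sigma'\in S^{d-1}:\scalar{\sigma',\sigma}=z\}$ equals $P_\ell(z)Y(\sigma)$, where
\[
P_\ell(z)=\E\big[(z+i\sqrt{1-z^2}\,\omega)^\ell\big]
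\]
and $\omega$ is a coordinate of a uniform point on $S^{d-2}$. Thus $|P_\ell|\le1$ on $[-1,1]$. For $d\ge3$ and $\ell\ge1$ the inequality is strict on $(-1,1)$.

\begin{lem}\label{lem:K}
There are $K\in\cK$ and a subsequence $(t_n)$ of $(\lambda^k)_{k\ge0}$ such that
\[
K_n(\xi):=\frac{1-\psi(t_n\xi)}{f(t_n)}\to K(\xi)\qquad\text{locally uniformly in }\xi\in\R^d.
\]
\end{lem}

\begin{proof}
We construct $K$ in Step 1, and verify (K2) and (K1) in Steps 2 and 3.

\textbf{Step 1}: Start with $t_n=\lambda^n$. By Lemma \ref{lem:centered}, \eqref{eq:f1} and \eqref{eq:f3},
\begin{equation}\label{eq:Kn}
|K_n(\xi)|\le C\,\frac{f(t_n|\xi|)}{f(t_n)}\le C\max\big(|\xi|^{\alpha/2},|\xi|^\alpha\big).
\end{equation}
The identity $e^{i(a+b)}-e^{ia}=(e^{ib}-1)+(e^{ia}-1)(e^{ib}-1)$ and the Cauchy--Schwarz inequality give
\[
|K_n(\xi+\eta)-K_n(\xi)|\le|K_n(\eta)|+2|K_n(\xi)K_n(\eta)|^{1/2}.
\]
So $(K_n)$ is locally bounded and equicontinuous, and a subsequence converges locally uniformly to a continuous function $K$. For $s>0$, each $e^{-sK_n}$ is the characteristic function of a compound Poisson law. By L\'evy's continuity theorem, $K$ is a L\'evy--Khintchine exponent.

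By \eqref{eq:Kn} and \eqref{eq:f2}, $|K(\xi)|\le C|\xi|^\alpha$. Evaluate \eqref{eq:linear} at $t_n\xi$ and divide by $f(t_n)$. The error term vanishes in the limit by \eqref{eq:f1}, and \eqref{eq:Kn} allows dominated convergence. Hence
\begin{equation}\label{eq:harmonic}
K(\xi)=\E[K(\xi_1)+K(\xi_2)].
\end{equation}

\textbf{Step 2}: Suppose that the collisions are not collinear. For a spherical harmonic $Y$ of degree $\ell\ge1$, consider the bounded function
\[
k_Y(r):=r^{-\alpha}\int_{S^{d-1}}K(r\sigma)Y(\sigma)\,d\sigma,\qquad r>0.
\]
The rotations fixing $e_d$ act transitively on each latitude, since $d\ge3$. Let $\xi=r\sigma$. By \eqref{I}, given $R_j>0$ and $\zeta_j$, the direction of $\xi_j$ is uniform on $\{\sigma':\scalar{\sigma',\sigma}=\zeta_j\}$. Averaging over latitudes is a symmetric operator on $L^2(S^{d-1})$. So \eqref{eq:harmonic} and the Funk--Hecke formula give
\[
k_Y(r)=\E\sum_{j:R_j>0}R_j^\alpha P_\ell(\zeta_j)\,k_Y(rR_j).
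\]
Non-collinearity implies $\E\sum_jR_j^\alpha|P_\ell(\zeta_j)|<m(\alpha)=1$. Taking suprema over $r$, we obtain $k_Y\equiv0$. By completeness of the spherical harmonics, $K$ is radial.

\textbf{Step 3}: Whether or not the collisions are collinear, \eqref{eq:harmonic} now reads $K(\xi)=\E[K(T_1\xi)+K(T_2\xi)]$. For fixed $\xi$, apply the Choquet--Deny theorem with $k(s)=|s|^{-\alpha}K(s\xi)$ and $\varrho=\E\sum_j|T_j|^\alpha\delta_{T_j}$. This gives (K1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

For $\alpha=\infty$, formula \eqref{eq:main} gives the point masses at $w\in\Sh$. They are stationary, and by Proposition \ref{prop:noalpha} there are no other solutions. So let $\alpha\le2$. By (K1) and (K2), every $K\in\cK$ satisfies
\begin{equation}\label{eq:Kinv}
K(\xi_v)=L(v)^\alpha K(\xi)\quad\text{a.s.}
\end{equation}
For $(K,w)\in\cK\times\Sh$, put
\[
\Psi(r,o):=-WK(roe_d)+ir\scalar{w,oZ}.
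\]
By Lemma \ref{lem:swap}, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:main2}
\phi(roe_d)=\E e^{\Psi(r,o)}\qquad\text{for all }r\ge0,\ o\in SO(d).
\end{equation}

\begin{proof}[Proof of the converse inclusion]
Let $\phi$ be a stationary solution. Take $w$, $K$ and $(t_n)$ from Lemmas \ref{lem:linear} and \ref{lem:K}, and fix $\xi=roe_d$. For $v\in\cL_{t_n}$ we have $|\xi_v/t_n|\le r$. Since $t_n\in\G$, \eqref{eq:Kinv} gives $K(\xi_v/t_n)=(L(v)/t_n)^\alpha K(\xi)$. Hence
\begin{align*}
\Big|\sum_{v\in\cL_{t_n}}(1-\psi(\xi_v))&-K(\xi)f(t_n)\sum_{v\in\cL_{t_n}}(L(v)/t_n)^\alpha\Big|\\
&\le f(t_n)\#\cL_{t_n}\cdot\sup_{|\eta|\le r}|K_n(\eta)-K(\eta)|.
\end{align*}
By Lemma \ref{lem:lines}(a) and (b), $\sum_{v\in\cL_{t_n}}(1-\psi(\xi_v))\to WK(\xi)$ in probability.

For $|z|\le1$ we have $|e^{z-1}|\le1$ and $|z-e^{z-1}|\le|1-z|^2$. With Lemma \ref{lem:centered}, this gives
\[
\Big|\prod_{v\in\cL_{t_n}}\psi(\xi_v)-\exp\Big\{-\sum_{v\in\cL_{t_n}}(1-\psi(\xi_v))\Big\}\Big|\le Cf(rt_n)^2\,\#\cL_{t_n}.
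\]
The right side tends to $0$ in probability by \eqref{eq:f2} and Lemma \ref{lem:lines}(a). Using Lemma \ref{lem:lines}(c) if $w\ne0$, we conclude that
\[
\prod_{v\in\cL_{t_n}}\phi(\xi_v)=\exp\Big\{i\sum_{v\in\cL_{t_n}}\scalar{w,\xi_v}\Big\}\prod_{v\in\cL_{t_n}}\psi(\xi_v)\to e^{\Psi(r,o)}
\]
in probability. Now \eqref{eq:iterate} and bounded convergence yield \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of the direct inclusion]
Let $(K,w)\in\cK\times\Sh$ and define $\phi$ by \eqref{eq:main}. Conditioning on $(W,Z)$ shows that $\phi$ is the characteristic function of $\Lambda_W+Z^w$. By \eqref{eq:W}, \eqref{eq:Z} and \eqref{eq:Kinv},
\[
\Psi(r,o)=\sum_{|v|=n}[\Psi]_v\big(rL(v),oU(v)\big)\quad\text{a.s.}
\]
Let $\mathcal A_n$ be generated by the marks before generation $n$. Then \eqref{eq:main2} gives
\begin{equation}\label{eq:cond}
\E\big[e^{\Psi(r,o)}\mid\mathcal A_n\big]=\prod_{|v|=n}\phi(\xi_v).
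\end{equation}
Taking expectations for $n=1$ proves \eqref{eq:stationary}.
\end{proof}

\begin{proof}[Proof of injectivity]
Suppose that $(K,w)$ and $(K',w')$ give the same $\phi$, and fix $o$. Letting $n\to\infty$ in \eqref{eq:cond} shows that a.s.\ $e^{\Psi(r,o)}=e^{\Psi'(r,o)}$ for all rational $r\ge0$. Both exponents are continuous in $r$ and vanish at $0$, so they coincide. That is, a.s.,
\[
W(K-K')(roe_d)=ir\scalar{w-w',oZ}\qquad\text{for all }r\ge0.
\]
If $\Sh=\{0\}$, then $w=w'$. Otherwise $\alpha>1$. Take $r=\lambda^n$, divide by $r$ and let $n\to\infty$. By (K1), this gives $\scalar{w-w',oZ}=0$ a.s. Taking expectations, $\scalar{w-w',oe_d}=0$ for every $o$, so again $w=w'$. Finally, $\P(W>0)>0$ implies $K=K'$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:corproofs}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
If $m'(\alpha)<0$, then $f(t)\le t^\alpha\E W=t^\alpha$, and Proposition \ref{prop:tail} gives \eqref{eq:tail}.

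If $m'(\alpha)=0$, then $f(t)/t^\alpha\to\E W=\infty$ as $t\downarrow0$. Choose $\xi$ and $c>0$ with $\Re K(\xi)=c^\alpha$. By \eqref{eq:main} and (K1), $1-|\phi(\lambda^n\xi)|\ge f(c\lambda^n)$. For $\alpha<2$, however, \eqref{eq:tail} would imply $1-|\phi(\lambda^n\xi)|\le2h(\lambda^n|\xi|)=O(\lambda^{n\alpha})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maxwell}]
(a) The collisions \eqref{eq:maxwell} satisfy \eqref{I} and \eqref{B}, are not collinear, and have $\Delta=0$. The law of $R_1$ has no atoms, so $\G=(0,\infty)$. For $\xi=e_d$, a direct computation gives
\[
R_1^2+R_2^2=1-\delta(1-\delta)(1-\scalar{\mathbf n,e_d})\le1.
\]
So $m$ is nonincreasing with $m(2)\le1$. The strict triangle inequality gives $m(1)>1$. Hence $\alpha\in(1,2]$, $\Sh=\R^d$ and $Z^w=w$. Now apply Theorem \ref{thm:main} and Remark \ref{rem:K}.

(b) We use the reduction to a stationary equation known from \cite{BCG,BL}. Since $\Q$ commutes with dilations, $\phi_t(\xi)=\Phi(e^{\gamma t}\xi)$ solves \eqref{eq:evolution} for all $t>0$ and $\xi$ if and only if it does so for all $t\in\R$ and $\xi$. As $\Phi$ and $\Q(\Phi,\Phi)$ are bounded and continuous along rays, this is equivalent to
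\[
e^t\,\Phi(e^{\gamma t}\xi)=\int_{-\infty}^te^s\,\Q(\Phi,\Phi)(e^{\gamma s}\xi)\,ds\qquad\text{for all }t,\xi.
\]
By scaling, it suffices to take $t=0$, which gives $\Phi(\xi)=\E[\Q(\Phi,\Phi)(e^{-\gamma\tau}\xi)]$. This is \eqref{eq:stationary} with $R_j$ replaced by $e^{-\gamma\tau}R_j$.

The new collisions satisfy \eqref{I} and \eqref{B}, are not collinear, and have $\G=(0,\infty)$. Their moment function is $m(s)/(1+\gamma s)$ if $1+\gamma s>0$, and is infinite otherwise. So their index is $\infty$ in the first case of (b) and $\alpha_\gamma$ in the second. Their vector $\Delta$ is $(e^{-\gamma\tau}-1)e_d$, whose last coordinate is a.s.\ nonzero and of fixed sign. Hence $\Sh=\{0\}$. The claim follows from Theorem \ref{thm:main} and Remark \ref{rem:K}.
\end{proof}

\end{document}
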